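\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\numberwithin{equation}{section}

\newcommand{\F}{{\mathbb F}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\Ann}{\operatorname{Ann}}

\begin{document}

\title[Integral cohomology of moduli of ${\rm PSL}(2,\C)$--bundles]
{Integral cohomology of the moduli of ${\rm PSL}(2,\C)$--bundles on a
Riemann surface}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine the integral cohomology groups of the classifying spaces of
the ${\rm SO}(3)$ gauge groups over a compact Riemann surface, and those
of the moduli stacks of semistable ${\rm PSL}(2,\C)$--bundles. All the
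torsion has order two. For the semistable stacks we also give generators
and relations for the cohomology ring modulo two.
\end{abstract}

\maketitle

\section{Introduction}

Atiyah and Bott \cite{AB} computed the rational cohomology of the
classifying space of a gauge group over a compact Riemann surface, and
obtained from it the rational Betti numbers of the moduli stack of
semistable bundles. For the unitary groups their results hold over the
integers, and there is no torsion. For the adjoint groups torsion does
occur, and much less is known about it, even for ${\rm SO}(3)$. In
degrees two and three it is given by the Picard group \cite{BLS} and the
Brauer group \cite{BH}. Gauge groups over the sphere were studied by
Tsukuda \cite{Ts} and Kameko \cite{Ka}, and the mod two cohomology of
the spaces of commuting rotations was found by Torres Giese and Sjerve
\cite{TS}. For ${\rm SU}(2)$ in higher genus there are the mod two
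calculations of Scaduto and Stoffregen \cite{SS}. A general theorem of
Quillen \cite{Qu} says that, up to nilpotent classes, mod two
equivariant cohomology is detected on elementary abelian subgroups. In
${\rm SO}(3)$ gauge theory the Klein four--group is expected to give
exact answers, as in the conjecture of Kronheimer and Mrowka on planar
webs \cite{KM}. We show that it does so over a Riemann surface, and we
use this to carry out the computation of Atiyah and Bott for
${\rm SO}(3)$ over the integers, in all degrees.

Throughout, $X$ is a closed Riemann surface of genus $g\geq 2$. Write
$\F=\Z/2\Z$; cohomology has coefficients in $\F$ unless others are
indicated. Let $S$ be the group of unit quaternions, and put
$G=S/\{\pm1\}={\rm SO}(3)$. A commutator in $S$ is unchanged when its
arguments change sign. So there is a map
\begin{equation}\label{mu}
\mu_g: G^{2g}\longrightarrow S,\qquad
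(A_1,B_1,\dots,A_g,B_g)\longmapsto
\prod_{i=1}^g[\widetilde A_i,\widetilde B_i],
\end{equation}
where the tilde denotes any lift to $S$. It is equivariant for the
conjugation actions of $G$. Set
$$
N_g^{\pm}=\mu_g^{-1}(\pm1).
$$
Then ${\rm Hom}(\pi_1(X),G)=N_g^+\sqcup N_g^-$, and $N_g^-$ is the part
where the second Stiefel--Whitney class is nonzero. The equivariant
cohomology $H^*_G(N_g^\pm)$ is the cohomology of the stack of semistable
${\rm PSL}(2,\C)$--bundles of the corresponding topological type.

For $N_g^-$ this stack is a compact orbifold. Indeed, let $\M_\xi$ be
the moduli space of stable vector bundles of rank two whose determinant
is a given line bundle $\xi$ of degree one. The group $\Gamma$ of
two--torsion points of the Jacobian acts on it by tensor product. The
inverse image $\widetilde N\subset S^{2g}$ of $N_g^-$ carries commuting
free actions of $G$ and of $\{\pm1\}^{2g}\cong\Gamma$, and
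$\widetilde N/G=\M_\xi$ by \cite{NS}. Hence, with any coefficients,
\begin{equation}\label{orb}
H^*_G(N_g^-)=H^*_\Gamma(\M_\xi).
\end{equation}

We prove that the mod two cohomology ring of this orbifold is
\begin{equation}\label{pres}
\frac{\F[a,x_1,y_1,\dots,x_g,y_g]}
{\bigl(x_i^4+ax_i^2+\eta x_i,\ \ y_i^4+ay_i^2+\eta y_i,\ \
\prod_{j=1}^g(a+x_j^2+x_jy_j+y_j^2)\bigr)}.
\end{equation}
Here $\deg a=2$, $\deg x_i=\deg y_i=1$, and
$\eta=\sum_j x_jy_j(x_j+y_j)$. The ring has no nonzero nilpotent
element. A class in it is determined by its restrictions to the finitely
many points of $\M_\xi$ whose stabilizer has order four. There is a
similar description of $H^*_G(N_g^+)$ (see Theorem \ref{thm-ring}). The
Poincar\'e series of the two rings are
\begin{equation}\label{m}
\begin{aligned}
m_g^-&=\frac{(1+t)^{2g}\bigl((1+t^2)^{2g}-t^{2g}\bigr)}{(1-t^2)(1-t^6)},\\
m_g^+&=\frac{(1+t)^{2g}\bigl((1+t^2)^{2g}+t^{2g+3}\bigr)}{(1-t^2)(1-t^6)}.
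\end{aligned}
\end{equation}
With rational coefficients one has instead the classical series
\begin{equation}\label{r}
r_g^-=\frac{(1+t^3)^{2g}-t^{2g}(1+t)^{2g}}{(1-t^2)(1-t^4)},\qquad
r_g^+=\frac{(1+t^3)^{2g}-t^{2g+2}(1+t)^{2g}}{(1-t^2)(1-t^4)}.
\end{equation}

We then show that the torsion subgroup of $H^k_G(N_g^\pm,\Z)$ is
$(\Z/2\Z)^{v_k^\pm}$, where
\begin{equation}\label{v}
\sum_k v_k^\pm t^k=\frac{t}{1+t}\,(m_g^\pm-r_g^\pm).
\end{equation}
The classifying space of the gauge group has the same torsion (Theorems
\ref{thm-odd}, \ref{thm-even} and \ref{thm-gauge}). In the last section
we find the mod two Betti numbers of the smooth locus of the variety
$\M_\xi/\Gamma$. Our arguments are special to ${\rm SO}(3)={\rm PU}(2)$;
the groups ${\rm PU}(n)$ with $n>2$ are not treated.

For a graded vector space $W$, we write $P(W)=\sum_k(\dim W^k)t^k$, and
$W[-k]$ is $W$ with all degrees raised by $k$. Inequalities between
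power series are meant coefficientwise. The spaces $N_g^\pm$ are also
used for $g=1$.

\section{Homomorphisms to the Klein four--group}

Let $V\subset G$ be the subgroup formed by the images of
$1,{\bf i},{\bf j},{\bf k}$. For $v\in V\setminus\{1\}$, let
$\ell(v)\in H^1(BV)={\rm Hom}(V,\F)$ be the character with kernel
$\{1,v\}$, and put $\ell(1)=0$. We have
$$
R:=H^*(BG)=\F[a,b],
$$
where $a$ and $b$ are the second and third Stiefel--Whitney classes of
the standard representation $\R^3$. As a $V$--module, $\R^3$ is the sum
of the three nontrivial characters. So restriction embeds $R$ in
$H^*(BV)$, and for any basis $\ell,\ell'$ of $H^1(BV)$,
\begin{equation}\label{ab}
a=\ell^2+\ell\ell'+\ell'^2,\qquad b=\ell\ell'(\ell+\ell').
\end{equation}
Equivalently,
\begin{equation}\label{f}
f(T):=T^4+aT^2+bT=\prod_{v\in V}(T+\ell(v)).
\end{equation}
Let $K$ be the field of fractions of $H^*(BV)$.

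The manifold $G$ is the real projective space of lines in the
quaternions $\R\oplus\R^3$, and conjugation is induced by the linear
action of $G$ on this vector space. The tautological line bundle on $G$
is therefore equivariant. Let
$$
x_1,y_1,\dots,x_g,y_g\ \in\ \Lambda_g:=H^*_G(G^{2g})
$$
be its equivariant first Stiefel--Whitney classes on the $2g$ factors.
Each $\rho=(A_1,B_1,\dots,A_g,B_g)\in V^{2g}$ is fixed by $V$, so it
gives a homomorphism of $R$--algebras
$$
e_\rho:\Lambda_g\longrightarrow H^*(BV).
$$

\begin{lemma}\label{lem-Lambda}
We have
$$
\Lambda_g=R[x_1,y_1,\dots,x_g,y_g]/\bigl(f(x_i),\,f(y_i)\bigr)_{1\leq i\leq g}.
$$
This is a free $R$--module, and it surjects onto $H^*(G^{2g})$.
Moreover $e_\rho(x_i)=\ell(A_i)$ and $e_\rho(y_i)=\ell(B_i)$. The maps
$e_\rho$ identify $\Lambda_g\otimes_RK$ with the algebra of functions
from $V^{2g}$ to $K$. In particular, an element of $\Lambda_g$ killed by
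every $e_\rho$ is zero.
\end{lemma}

\begin{proof}
The total Stiefel--Whitney class of $\R\oplus\R^3$ is $1+a+b$. The
presentation, the freeness and the surjectivity thus follow from the
projective bundle theorem, applied $2g$ times. On the line spanned by a
lift of $v\in V$, the group $V$ acts through $\ell(v)$. This gives the
values of $e_\rho$. By \eqref{f}, the roots of $f$ in $K$ are the four
distinct elements $\ell(v)$. The description of $\Lambda_g\otimes_RK$
now follows from the Chinese remainder theorem. The last assertion
holds because $\Lambda_g$ is free.
\end{proof}

Define the following elements of $\Lambda_g$:
$$
\eta_i=x_iy_i(x_i+y_i),\qquad \eta=\sum_{i=1}^g\eta_i,\qquad
q_i=a+x_i^2+x_iy_i+y_i^2.
$$
Put $Z_g^\pm=V^{2g}\cap N_g^\pm$.

\begin{lemma}\label{lem-values}
\mbox{}
\begin{enumerate}
\item The set $Z_g^\pm$ has $(16^g\pm4^g)/2$ elements.

\item If $\rho\in Z_g^+$, then $e_\rho(\eta)=0$. If $\rho\in Z_g^-$,
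then $e_\rho(\eta)=b$ and $e_\rho(q_1\cdots q_g)=0$.

\item In $\Lambda_g$ we have $\eta^2=b\eta$, and
\begin{equation}\label{ids}
\eta_iq_i=0,\qquad x_i^2q_i=x_i(\eta_i+b),\qquad
y_i^2q_i=y_i(\eta_i+b).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Six of the sixteen pairs $(A_i,B_i)\in V^2$ generate $V$. For these the
commutator of the lifts is $-1$, and \eqref{ab} gives $e_\rho(\eta_i)=b$
and $e_\rho(q_i)=0$. For the other ten pairs the commutator is $1$, and
$e_\rho(\eta_i)=0$. Thus $\rho\in Z_g^-$ exactly when an odd number of
its pairs generate $V$. This proves (2). It also shows that
$\#Z_g^+-\#Z_g^-=(10-6)^g$, which gives (1).

Every $e_\rho$ kills $\eta^2+b\eta$ and $\eta_iq_i$, so both vanish by
Lemma \ref{lem-Lambda}. Finally, $x_i^2q_i+x_i(\eta_i+b)=f(x_i)=0$, and
likewise for $y_i$.
\end{proof}

\section{Direct image under the commutator map}

Newstead \cite{Ne} studied the fibers of the product of commutators on
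$S^{2g}$ by induction on the genus. For the map \eqref{mu}, and with
coefficients in $\F$, such an induction becomes very simple, because the
direct image of the constant sheaf splits. The cause is the following
property of genus one. It is close to the fact, used by Klyachko andThom \cite{KT}, that $\mu_1$ is nonzero on $H^3(S)$.

\begin{lemma}\label{lem-one}
The map $\mu_g$ is a submersion outside $N_g^+$. The space $N_1^-$ is
the manifold $G/V$ of complete flags in $\R^3$, and the restriction map
$H^*(G^2)\to H^*(N_1^-)$ is surjective.
\end{lemma}

\begin{proof}
Up to an isomorphism of the target, the differential of $\mu_1$ at
$(A,B)$ is
$$
\R^3\oplus\R^3\longrightarrow\R^3,\qquad
(u,w)\longmapsto (B^{-1}-1)u+(1-A^{-1})w.
$$
If it is not surjective, then $A$ and $B$ fix a common nonzero vector.
Their lifts then lie in a circle subgroup of $S$, so they commute. At a
point outside $N_g^+$ at least one of the $g$ commutators is different
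from $1$. Varying that pair alone shows that $\mu_g$ is a submersion
there.

Two unit quaternions anticommute exactly when they are imaginary and
orthogonal. Hence $N_1^-$ is the orbit of the image of
$({\bf i},{\bf j})$, and this point has stabilizer $V$. The classes
$x_1$ and $y_1$ restrict to the first Stiefel--Whitney classes of two of
the three tautological line bundles on the flag manifold. These generate
its cohomology ring.
\end{proof}

Put $\gamma=P(H^*(G))=(1+t)(1+t^2)$, and define
\begin{equation}\label{Phi}
\Theta_g=t^{2g}(1+t)^{2g},\qquad
\Phi_g=\frac{\gamma^{2g}-\Theta_g}{1+t^3}.
\end{equation}
Observe that $\Phi_1=(1+t)(1+t+t^2)=P(H^*(G/V))$. Let $\F_S$ be the
constant sheaf on $S$, and let $\delta$ be the skyscraper sheaf at
$1\in S$ with stalk $\F$.

\begin{proposition}\label{prop-split}
In the derived category of sheaves of $\F$--vector spaces on $S$,
$$
R\mu_{g*}\F\ \cong\ (\F_S\otimes U_g)\oplus(\delta\otimes W_g),
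$$
where $U_g$ and $W_g$ are graded vector spaces with $P(U_g)=\Phi_g$ and
$P(W_g)=\Theta_g$.
\end{proposition}

\begin{proof}
Write ${\mathcal K}_g=R\mu_{g*}\F$. We begin with $g=1$, and split off a
summand by means of an intersection pairing, as in \cite[\S~3]{JMW}.

By Lemma \ref{lem-one} there are classes $c_j\in H^{d_j}(G^2)$,
$1\leq j\leq6$, that restrict to a basis of $H^*(N_1^-)$. There are also
classes $c'_j\in H^{3-d_j}(G^2)$ that restrict to the dual basis for the
Poincar\'e pairing of the closed three--manifold $N_1^-$. The $c_j$
define a morphism
$$
\sigma:{\mathcal L}:=\bigoplus_{j=1}^6\F_S[-d_j]\longrightarrow
{\mathcal K}_1.
$$
Since $\mu_1$ is a map between closed manifolds of dimensions six and
three, Verdier duality provides a trace morphism
${\mathcal K}_1\to\F_S[-3]$. On the stalk at a regular value it is
integration over the fiber. Composing the cup products by the $c'_j$
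with the trace, we get a morphism
$$
\tau:{\mathcal K}_1\longrightarrow{\mathcal L}.
$$
By the choice of the classes, $\tau\circ\sigma$ is the identity on the
stalk at $-1$. The cohomology sheaves of ${\mathcal L}$ are constant and
$S$ is connected. So $\tau\circ\sigma$ is an isomorphism, and
${\mathcal K}_1\cong{\mathcal L}\oplus{\mathcal E}$ for some complex
${\mathcal E}$.

Over the connected set $S\setminus\{1\}$, the map $\mu_1$ is a proper
submersion. The stalks of ${\mathcal K}_1$ there have total dimension
six, so those of ${\mathcal E}$ vanish. Hence
${\mathcal E}\cong\delta\otimes W_1$ for a graded vector space $W_1$.
Taking hypercohomology gives
$$
\gamma^2=(1+t^3)\Phi_1+P(W_1),
$$
so that $P(W_1)=\Theta_1$.

Now let $g>1$. By the K\"unneth formula, ${\mathcal K}_g$ is the
convolution ${\mathcal K}_{g-1}*{\mathcal K}_1$, that is, the direct
image of ${\mathcal K}_{g-1}\boxtimes{\mathcal K}_1$ under the
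multiplication $S\times S\to S$. The sheaf $\delta$ is the unit for
convolution. The multiplication map is a trivial fiber bundle with fiber
$S$, so $\F_S*\F_S\cong\F_S\oplus\F_S[-3]$. By induction,
${\mathcal K}_g$ has the stated form with $W_g=W_{g-1}\otimes W_1$.
Taking hypercohomology once more, we find that $P(U_g)=\Phi_g$.
\end{proof}

From now on we write $H_g^\pm=H^*_G(N_g^\pm)$.

\begin{corollary}\label{cor-free}
We have $P(H^*(N_g^-))=\Phi_g$ and $P(H^*(N_g^+))=\Phi_g+\Theta_g$. The
restriction map $\Lambda_g\to H_g^\pm$ is surjective. The $R$--module
$H_g^\pm$ is free of rank $(16^g\pm4^g)/2$, and $P(H_g^\pm)$ is the
series $m_g^\pm$ in \eqref{m}.
\end{corollary}

\begin{proof}
By proper base change, $H^*(N_g^\pm)$ is the stalk of $R\mu_{g*}\F$ at
$\pm1$. This gives the first statement. For both $\F_S$ and $\delta$,
the global cohomology surjects onto every stalk. Therefore
$H^*(G^{2g})$ surjects onto $H^*(N_g^\pm)$, and so does $\Lambda_g$ by
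Lemma \ref{lem-Lambda}.

The Leray--Hirsch theorem now shows that $H_g^\pm$ is free over $R$,
with a basis coming from $\Lambda_g$, and that
$$
P(H_g^\pm)=\frac{P(H^*(N_g^\pm))}{(1-t^2)(1-t^3)}=m_g^\pm.
$$
The rank is found by setting $t=1$ in \eqref{Phi}.
\end{proof}

\section{The cohomology rings modulo two}

Let a bar denote reduction modulo $a$ and $b$. Thus
$$
\overline\Lambda_g=\F[x_1,y_1,\dots,x_g,y_g]/(x_i^4,y_i^4),
$$
and $\overline\eta^{\,2}=0$ by Lemma \ref{lem-values}(3).

\begin{lemma}\label{lem-eta}
Multiplication by $\overline\eta$ on $\overline\Lambda_g$ has rank
$(16^g-4^g)/2$. Its kernel is the ideal generated by $\overline\eta$ and
$\overline q_1\cdots\overline q_g$.
\end{lemma}

\begin{proof}
First let $g=1$, and drop the indices. The products of $\overline\eta$
with $1$, $x$, $y$, $x^2$, $y^2$, $x^2y$ are
$$
x^2y+xy^2,\quad x^3y+x^2y^2,\quad x^2y^2+xy^3,\quad x^3y^2,\quad
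x^2y^3,\quad x^3y^3.
$$
They are linearly independent, so the rank is at least six. By
\eqref{ids}, the kernel contains the ideal $(\overline\eta,\overline q)$.
This ideal has codimension at most six, because $xy(x+y)$ and
$x^2+xy+y^2$ are coprime forms of degrees three and two. Hence the rank
is six and the kernel is $(\overline\eta,\overline q)$. So the cohomology
of $\overline\Lambda_1$ for the differential $\overline\eta$ has
dimension four, and it is spanned by multiples of $\overline q$.

In general, $(\overline\Lambda_g,\overline\eta)$ is the tensor product
of $g$ copies of this complex. Its cohomology has dimension $4^g$, and
it is spanned by multiples of $\overline q_1\cdots\overline q_g$. Since
$\dim\overline\Lambda_g=16^g$, both assertions follow.
\end{proof}

\begin{theorem}\label{thm-ring}
Restriction induces isomorphisms of rings
$$
H_g^+\cong\Lambda_g/(\eta),\qquad
H_g^-\cong\Lambda_g/(\eta+b,\ q_1\cdots q_g).
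$$
Furthermore, the homomorphism
\begin{equation}\label{detect}
(e_\rho)_\rho:\ H_g^\pm\longrightarrow\prod_{\rho\in Z_g^\pm}H^*(BV)
\end{equation}
is injective.
\end{theorem}

\begin{proof}
For $\rho\in Z_g^\pm$ the map $e_\rho$ factors through $H_g^\pm$. By
Lemma \ref{lem-Lambda}, the resulting map from $H_g^\pm\otimes_RK$ to
the algebra of $K$--valued functions on $Z_g^\pm$ is surjective. The two
sides have the same dimension by Lemma \ref{lem-values}(1) and Corollary
\ref{cor-free}. So this map is an isomorphism. As $H_g^\pm$ is free over
$R$, we conclude that \eqref{detect} is injective.

Let $D^+$ and $D^-$ be the two quotients of $\Lambda_g$ in the
statement. The injectivity of \eqref{detect} and Lemma
\ref{lem-values}(2) show that restriction factors through a surjection
$D^\pm\to H_g^\pm$. By Lemma \ref{lem-eta},
$$
\dim D^\pm/(a,b)=(16^g\pm4^g)/2.
$$
So, by the graded Nakayama lemma, $D^\pm$ is generated as an $R$--module
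by this number of elements. It surjects onto $H_g^\pm$, which is free of
exactly this rank. Hence the surjection is an isomorphism.
\end{proof}

Eliminating $b$ from the second presentation gives \eqref{pres}. Under
\eqref{orb}, the $G$--orbits of the elements of $Z_g^-$ correspond to
the $\Gamma$--orbits in $\M_\xi$ with stabilizer of order four.

\section{Integral cohomology groups}

Let $d={\rm Sq}^1$. It is a derivation of square zero, and on
$\Lambda_g$ it is given by
$$
da=b,\qquad db=0,\qquad dx_i=x_i^2,\qquad dy_i=y_i^2.
$$
It follows that
\begin{equation}\label{dq}
d\eta_i=0,\qquad dq_i=\eta_i+b.
\end{equation}
Put $z(T)=T^3+aT+b$. If $x$ is any one of the $x_i$, $y_i$, then
\begin{equation}\label{dz}
d(z(x))=x\,z(x)=f(x)=0.
\end{equation}

For a graded vector space $W$ with a differential $d$, let $\beta(W)$ be
the Poincar\'e series of $H^*(W,d)$. Suppose that $Y$ is a space whose
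homology is finitely generated in each degree. Let $n_k$ be the number
of cyclic summands of order divisible by four in the primary
decomposition of $H^k(Y,\Z)$. The Bockstein exact sequence gives
\begin{equation}\label{bock}
\beta(H^*(Y))=P(H^*(Y,{\mathbb Q}))+\sum_k(n_k+n_{k+1})t^k.
\end{equation}
So elements of order four can be excluded by an upper bound for $\beta$.

\begin{lemma}\label{lem-adjoin}
Let $W$ be a graded commutative $R$--algebra with a derivation $d$ of
degree one and square zero that extends the one on $R$. Extend it to
$W'=W[y]/(f(y))$ by $dy=y^2$, where $\deg y=1$. Then
$\beta(W')=(1+t^3)\beta(W)$. In particular,
$$
\beta(\Lambda_g)=\frac{(1+t^3)^{2g}}{1-t^4}.
$$
\end{lemma}

\begin{proof}
The elements $1,y,y^2,z(y)$ form a basis of $W'$ over $W$. As a complex,
$W'$ is the direct sum of $W$, $Wz(y)\cong W[-3]$, and
$Wy\oplus Wy^2$. The last summand is acyclic, since $dy=y^2$. For the
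second statement, apply the first one $2g$ times, and note that
$H^*(R,d)=\F[a^2]$.
\end{proof}

\subsection{Cohomology of the orbifold $[\M_\xi/\Gamma]$}

Let $g\geq2$. In this subsection we abbreviate
$$
H=H_g^-,\qquad x=x_g,\qquad y=y_g,\qquad H'=H_{g-1}^-[y]/(f(y)),
$$
$$
\eta'=\eta_1+\dots+\eta_{g-1},\qquad Q=q_1\cdots q_{g-1}.
$$
The ideals $xH$ and $\Ann(x)$ of $H$ are preserved by $d$, because
$d(xh)=x(dh+xh)$. By Theorem \ref{thm-ring},
\begin{equation}\label{modx}
H/xH=\Lambda_{g-1}[y]/\bigl(f(y),\ \eta'+b,\ (a+y^2)Q\bigr),
\end{equation}
and $H'$ is the quotient of this ring by the ideal $J$ generated by $Q$.
Consider also the complex
$$
E=\F[x_1,y_1,\dots,x_{g-1},y_{g-1},y]/(x_i^2,y_i^2)_{i<g},
$$
with $dx_i=dy_i=0$ and $dy=y^2$.

\begin{proposition}\label{prop-J}
Multiplication by $Q$ and by $z(x)$ induce isomorphisms of complexes
$$
E[-(2g-2)]\ \cong\ J\qquad\text{and}\qquad H'[-3]\ \cong\ \Ann(x).
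$$
\end{proposition}

\begin{proof}
We compute in the ring \eqref{modx}. For $i<g$, let $Q_i$ be the product
of the $q_j$ with $j<g$ and $j\neq i$. Since $\eta_jq_j=0$, we have
$$
(\eta_i+b)Q_i=(\eta'+b)Q_i=0.
$$
Combined with \eqref{ids} and \eqref{dq}, this gives $x_i^2Q=y_i^2Q=0$
and $dQ=0$. We also have $aQ=y^2Q$ and $bQ=\eta'Q=0$. So multiplication
by $Q$ is a well defined surjection of complexes $E[-(2g-2)]\to J$. In
particular,
\begin{equation}\label{ineq1}
P(J)\leq\frac{\Theta_{g-1}}{1-t}.
\end{equation}

Next, for $\rho\in Z_g^-$, the element $e_\rho(z(x))$ equals $b$ if
$A_g=1$, and it vanishes otherwise. By Theorem \ref{thm-ring}, an element
$h\in H$ is therefore killed by $z(x)$ exactly when $e_\rho(h)=0$ for
all $\rho\in Z_{g-1}^-\times\{1\}\times V$. These maps $e_\rho$ factor
through $H'$. They are jointly injective on $H'$, since $H'$ is free
over $R$ and $H'\otimes_RK$ is the algebra of functions on
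$Z_{g-1}^-\times V$. So $z(x)h=0$ if and only if the image of $h$ in
$H'$ is zero. In view of \eqref{dz}, multiplication by $z(x)$ is thus an
injection of complexes $H'[-3]\to\Ann(x)$. In particular,
\begin{equation}\label{ineq2}
P(\Ann(x))\geq t^3P(H').
\end{equation}

It remains to prove that both inequalities are equalities. From
\eqref{Phi} we have $\Phi_g=\gamma^2\Phi_{g-1}+\Phi_1\Theta_{g-1}$.
Since $P(H')=\gamma P(H_{g-1}^-)$ and $(1-t)\gamma=1-t^4$, Corollary
\ref{cor-free} gives
$$
(1-t)P(H)=(1-t^4)P(H')+\frac{\Theta_{g-1}}{1-t}.
$$
Comparing the kernel and cokernel of multiplication by $x$, we also have
$$
P(H')+P(J)=P(H/xH)=(1-t)P(H)+tP(\Ann(x)).
$$
Together these yield
$$
P(J)-\frac{\Theta_{g-1}}{1-t}=t\bigl(P(\Ann(x))-t^3P(H')\bigr).
$$
The left side is at most zero by \eqref{ineq1}, and the right side is at
least zero by \eqref{ineq2}. So both sides vanish.
\end{proof}

\begin{corollary}\label{cor-beta}
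For every $g\geq1$ we have $\beta(H_g^-)\leq r_g^-$.
\end{corollary}

\begin{proof}
For $g=1$ we have $H_1^-=\F[x_1,y_1]$, and both sides equal $1$.

Let $g\geq2$. A class in the kernel of $H^*(H,d)\to H^*(H/xH,d)$ is
represented by a cocycle of the form $xh$. The cohomologous cocycle
$h'=xh+dh$ satisfies $xh'=d(xh)=0$. So this kernel is contained in the
image of $H^*(\Ann(x),d)$, and
$$
\beta(H)\leq\beta(\Ann(x))+\beta(H/xH)
\leq\beta(\Ann(x))+\beta(H')+\beta(J).
$$
Clearly $\beta(E)=(1+t)^{2g-2}$. By Proposition \ref{prop-J} and Lemma
\ref{lem-adjoin}, we obtain
$$
\beta(H_g^-)\leq(1+t^3)^2\beta(H_{g-1}^-)+\Theta_{g-1}.
$$
On the other hand, $(1+t^3)^2-\Theta_1=(1-t^2)(1-t^4)$, and hence
\begin{equation}\label{rec}
r_g^-=(1+t^3)^2r_{g-1}^-+\Theta_{g-1}.
\end{equation}
The corollary follows by induction.
\end{proof}

The recursion \eqref{rec} is the one that arises from the perfect Morse
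function of Thaddeus \cite{Th}.

\begin{theorem}\label{thm-odd}
The group $H^k_G(N_g^-,\Z)=H^k_\Gamma(\M_\xi,\Z)$ is isomorphic to
$\Z^{u_k^-}\oplus(\Z/2\Z)^{v_k^-}$, where $\sum_ku_k^-t^k=r_g^-$, and
$v_k^-$ is given by \eqref{v}.
\end{theorem}

\begin{proof}
The integral cohomology of $\M_\xi$ is torsion free with Poincar\'e
polynomial $r_g^-$, and $\Gamma$ acts trivially on it (see
\cite[\S\S~9, 11]{AB}, and also \cite{Ne}, \cite{HN}). Since $\Gamma$ is
a $2$--group, $H^*_\Gamma(\M_\xi,\Z[1/2])$ is therefore free with
Poincar\'e polynomial $r_g^-$. This gives the ranks, and it shows that
there is no odd torsion.

By Corollary \ref{cor-beta} and \eqref{bock}, there is no element of
order four. So the torsion subgroup in degree $k$ is $(\Z/2\Z)^{v_k}$
for some $v_k$. The universal coefficient theorem says that the
coefficient of $t^k$ in $m_g^-$ is $u_k^-+v_k+v_{k+1}$, and this is
\eqref{v}.
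\end{proof}

\subsection{Equivariant cohomology of $N_g^+$}

\begin{theorem}\label{thm-even}
The group $H^k_G(N_g^+,\Z)$ is isomorphic to
$\Z^{u_k^+}\oplus(\Z/2\Z)^{v_k^+}$, where $\sum_ku_k^+t^k=r_g^+$, and
$v_k^+$ is given by \eqref{v}.
\end{theorem}

\begin{proof}
Stereographic projection identifies $S\setminus\{1\}$ equivariantly with
$\R^3$, sending $-1$ to the origin. Over this set $\mu_g$ is a proper
submersion, by Lemma \ref{lem-one}. Radial parallel transport for a
$G$--invariant connection gives an equivariant diffeomorphism
$G^{2g}\setminus N_g^+\cong N_g^-\times\R^3$. Thus, with coefficients in
$\Z'=\Z[1/2]$, there is a long exact sequence
$$
\cdots\longrightarrow H^{k-3}_G(N_g^-,\Z')
\stackrel{j}{\longrightarrow}H^k_G(G^{2g},\Z')
\longrightarrow H^k_G(N_g^+,\Z')\longrightarrow\cdots
$$
of modules over $H^*(BG,\Z')=\Z'[p_1]$.

The covering $S^{2g}\to G^{2g}$ induces an isomorphism on cohomology
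with coefficients in $\Z'$, and $S$ is the unit sphere of an oriented
representation of $G$ that has a nonzero fixed vector. So the middle
term is a free $\Z'[p_1]$--module with Poincar\'e series
$(1+t^3)^{2g}/(1-t^4)$. The first term vanishes in large degrees by
Theorem \ref{thm-odd}, so $p_1$ acts nilpotently on it. Hence $j=0$. It
follows that $H^*_G(N_g^+,\Z')$ is free over $\Z'$, with Poincar\'e
series
\begin{equation}\label{rplus}
\frac{(1+t^3)^{2g}}{1-t^4}+t^2r_g^-=r_g^+.
\end{equation}

We now return to coefficients in $\F$. By Lemmas \ref{lem-Lambda} and
\ref{lem-values}(2), the annihilator of $\eta$ in $\Lambda_g$ is the
common kernel of the $e_\rho$ with $\rho\in Z_g^-$. So Theorem
\ref{thm-ring} and \eqref{dq} give an exact sequence of complexes
$$
0\longrightarrow H_g^-[-3]\stackrel{\eta}{\longrightarrow}\Lambda_g
\longrightarrow H_g^+\longrightarrow0.
$$
Hence $\beta(H_g^+)\leq\beta(\Lambda_g)+t^2\beta(H_g^-)$. The right side
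is at most $r_g^+$ by Lemma \ref{lem-adjoin}, Corollary \ref{cor-beta}
and \eqref{rplus}. We conclude as in Theorem \ref{thm-odd}.
\end{proof}

\subsection{Classifying spaces of the gauge groups}

There are two principal $G$--bundles over $X$, up to isomorphism. Let
${\mathcal G}^+$ be the group of all gauge transformations of the
trivial one, and let ${\mathcal G}^-$ be that of the other. The
cohomology of $B{\mathcal G}^\pm$ is the cohomology of the stack of all
${\rm PSL}(2,\C)$--bundles of the given topological type.

We use the following facts from \cite[\S\S~7, 10]{AB}. The contractible
space of connections has a ${\mathcal G}^\pm$--invariant stratification
by Harder--Narasimhan type. The open stratum is the semistable one. It
retracts equivariantly onto the flat connections \cite{Da}, \cite{Ra},
so its equivariant cohomology is that of $N_g^\pm$.

The other strata ${\mathcal C}_e$ are indexed by the positive integers
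$e$, which are even for ${\mathcal G}^+$ and odd for ${\mathcal G}^-$.
The stratum ${\mathcal C}_e$ consists of the projectivizations of the
extensions
$$
0\longrightarrow L_1\longrightarrow{\mathcal V}\longrightarrow L_2
\longrightarrow0,\qquad \deg L_1-\deg L_2=e.
$$
It is closed in the union ${\mathcal C}_{\leq e}$ of the semistable
stratum and the strata of index at most $e$, and this union is open. Its
normal space is $H^1(X,L_1^{-1}\otimes L_2)$, of complex dimension
$e+g-1$. Its Borel construction is homotopy equivalent to the
classifying space of the gauge group of the line bundle
$L_1^{-1}\otimes L_2$, namely ${\rm U}(1)^{2g}\times B{\rm U}(1)$.

\begin{theorem}\label{thm-gauge}
The group $H^k(B{\mathcal G}^\pm,\Z)$ is isomorphic to
$\Z^{u_k}\oplus(\Z/2\Z)^{v_k^\pm}$, where
$$
\sum_ku_kt^k=\frac{(1+t^3)^{2g}}{(1-t^2)(1-t^4)},
$$
and $v_k^\pm$ is given by \eqref{v}.
\end{theorem}

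\begin{proof}
The integral equivariant cohomology of ${\mathcal C}_e$ is
$H^*({\rm U}(1)^{2g},\Z)[c]$, with $\deg c=2$. The constant gauge
transformations of $L_1^{-1}\otimes L_2$ act on the normal space with
weight one. So, for a suitable sign of $c$, the equivariant Euler class
of the normal bundle is a monic polynomial in $c$. Multiplication by it
is a split injection of abelian groups.

This multiplication factors through the Gysin map from ${\mathcal C}_e$
to ${\mathcal C}_{\leq e}$, so the Gysin map is split injective too.
Only finitely many strata contribute in a given degree. Therefore
$H^*(B{\mathcal G}^\pm,\Z)$ is the direct sum of $H^*_G(N_g^\pm,\Z)$ and
a free graded abelian group with Poincar\'e series
$$
\sum_e t^{2(e+g-1)}\frac{(1+t)^{2g}}{1-t^2}
=\frac{t^{2g+1\pm1}(1+t)^{2g}}{(1-t^2)(1-t^4)}.
$$
Now apply Theorems \ref{thm-odd} and \ref{thm-even}.
\end{proof}

\section{The smooth locus of $\M_\xi/\Gamma$}

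For a nontrivial $L\in\Gamma$, let $\M^L\subset\M_\xi$ be its fixed point
set. We need the following result \cite[Proposition 4.1]{BP} (see also
\cite{AM}). If $L$ and $L'$ are distinct and nontrivial, then
$\M^L\cap\M^{L'}$ is empty when their Weil pairing is trivial, and it
consists of $4^{g-1}$ points otherwise.

Every subgroup of $\Gamma$ of order eight contains an isotropic subgroup
of order four. So all stabilizers have order at most four, and the
orbits with stabilizer of order four correspond bijectively to the
nondegenerate planes in $\Gamma$. Each nontrivial $L$ lies in $4^{g-1}$
such planes. Their total number is
$$
\nu=4^{g-1}(4^g-1)/3.
$$

\begin{lemma}\label{lem-fixed}
The manifold $\M^L$ is a torus of real dimension $2g-2$, and
$$
P(H^*_\Gamma(\M^L))=\frac{(1+t)^{2g-2}}{(1-t)^2}.
$$
\end{lemma}

\begin{proof}
We use the description $\M_\xi=\widetilde N/G$. The mapping class group
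of $X$ with a disk removed acts on $\widetilde N$, and it permutes the
nontrivial elements of $\Gamma$ transitively. So we may assume that $L$
changes only the sign of $\widetilde B_g$.

A point of $\M^L$ is represented by a tuple on which this sign change is
realized by conjugation by some $h\in G$. As $G$ acts freely, $h$ has
order two, and we may take it to be the image of ${\bf i}$. Then
$\widetilde B_g\in\C{\bf j}$, while all the other entries lie in $\C$.
The product of the commutators is $\widetilde A_g^{\,2}$, so
$\widetilde A_g=\pm{\bf i}$. There is a unique conjugate tuple with
$(\widetilde A_g,\widetilde B_g)=({\bf i},{\bf j})$, and its other
entries are arbitrary unit complex numbers. Thus
$\M^L={\rm U}(1)^{2g-2}$.

The first $2g-2$ sign changes act freely by translations, and the
quotient is the product of $2g-2$ copies of the space of real lines in
$\C$. The sign change of $\widetilde A_g$ acts by complex conjugation,
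and that of $\widetilde B_g$ acts trivially. The formula now follows from
the projective bundle theorem.
\end{proof}

The complex codimension of $\M^L$ is $2g-2\geq2$. So the smooth locus
${\mathcal U}$ of the variety $\M_\xi/\Gamma$ is the quotient of the
open set where $\Gamma$ acts freely.

\begin{theorem}\label{thm-smooth}
The ring $H^*({\mathcal U})$ is a quotient of the ring \eqref{pres}, and
$$
P(H^*({\mathcal U}))=m_g^--
\frac{(4^g-1)\,t^{4g-4}(1+t)^{2g-2}-2\nu\,t^{6g-6}}{(1-t)^2}.
$$
\end{theorem}

\begin{proof}
Following Duflot \cite{Du}, we remove the isotropy strata one at a time.
Suppose that $Y'$ is a closed invariant submanifold, of real codimension
$n$, in a $\Gamma$--manifold $Y$, and that the mod two Euler class of its
normal bundle is not a zero divisor in $H^*_\Gamma(Y')$. Then the Gysin
sequence reduces to
\begin{equation}\label{gysin}
0\longrightarrow H^*_\Gamma(Y')[-n]\longrightarrow H^*_\Gamma(Y)
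\longrightarrow H^*_\Gamma(Y\setminus Y')\longrightarrow0.
\end{equation}

Let $F\subset\M_\xi$ be the union of the $\nu$ orbits with stabilizer of
order four. The equivariant cohomology of each of these orbits is a
polynomial ring on two generators of degree one. Each point of $F$ is an
isolated fixed point of its stabilizer. So the Euler class of its
tangent space, in $\M_\xi$ or in any $\M^L$ containing it, is a product
of nonzero linear forms. By \eqref{gysin} and Lemma \ref{lem-fixed},
\begin{align*}
P(H^*_\Gamma(\M_\xi\setminus F))&=m_g^--\frac{\nu\,t^{6g-6}}{(1-t)^2},\\
P(H^*_\Gamma(\M^L\setminus F))&=
\frac{(1+t)^{2g-2}-4^{g-1}t^{2g-2}}{(1-t)^2}.
\end{align*}

The $4^g-1$ submanifolds $\M^L\setminus F$ are disjoint and closed in
$\M_\xi\setminus F$, and they have real codimension $4g-4$. Write
$\Gamma=\langle L\rangle\times\Gamma'$. Then
$$
H^*_\Gamma(\M^L\setminus F)=H^*_{\Gamma'}(\M^L\setminus F)[s],
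\qquad\deg s=1.
$$
Since $L$ acts by $-1$ on the normal bundle, the Euler class is a monic
polynomial in $s$. So \eqref{gysin} applies again. Subtracting these
contributions, and using $4^{g-1}(4^g-1)=3\nu$, we get the formula. Both
restriction maps in this argument are surjective, which proves the first
assertion.
\end{proof}

For example, when $g=2$ the theorem gives
$$
P(H^*({\mathcal U}))=1+4t+11t^2+24t^3+26t^4.
$$

\begin{thebibliography}{AAAA}

\bibitem[AM]{AM} J. E. Andersen and G. Masbaum, Involutions on moduli
spaces and refinements of the Verlinde formula, Math. Ann. \textbf{314}
(1999), 291--326.

\bibitem[AB]{AB} M. F. Atiyah and R. Bott, The Yang--Mills equations
over Riemann surfaces, Philos. Trans. Roy. Soc. London Ser. A
\textbf{308} (1983), 523--615.

\bibitem[BLS]{BLS} A. Beauville, Y. Laszlo and C. Sorger, The Picard
group of the moduli of $G$--bundles on a curve, Compositio Math.
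\textbf{112} (1998), 183--216.

\bibitem[BH]{BH} I. Biswas and A. Hogadi, Brauer group of moduli spaces
of ${\rm PGL}(r)$--bundles over a curve, Adv. Math. \textbf{225} (2010),
2317--2331.

\bibitem[BP]{BP} I. Biswas and M. Poddar, Chen--Ruan cohomology of some
moduli spaces, Int. Math. Res. Not. (2008).

\bibitem[Da]{Da} G. D. Daskalopoulos, The topology of the space of
stable bundles on a compact Riemann surface, J. Differential Geom.
\textbf{36} (1992), 699--746.

\bibitem[Du]{Du} J. Duflot, Smooth toral actions, Topology \textbf{22}
(1983), 253--265.

\bibitem[HN]{HN} G. Harder and M. S. Narasimhan, On the cohomology
groups of moduli spaces of vector bundles on curves, Math. Ann.
\textbf{212} (1975), 215--248.

\bibitem[JMW]{JMW} D. Juteau, C. Mautner and G. Williamson, Parity
sheaves, J. Amer. Math. Soc. \textbf{27} (2014), 1169--1212.

\bibitem[Ka]{Ka} M. Kameko, Torsion in classifying spaces of gauge
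groups, Proc. Roy. Soc. Edinburgh Sect. A, published online 2024.

\bibitem[KT]{KT} A. Klyachko and A. Thom, New topological methods to
solve equations over groups, Algebr. Geom. Topol. \textbf{17} (2017),
331--353.

\bibitem[KM]{KM} P. B. Kronheimer and T. S. Mrowka, Tait colorings, and
an instanton homology for webs and foams, J. Eur. Math. Soc. \textbf{21}
(2019), 55--119.

\bibitem[NS]{NS} M. S. Narasimhan and C. S. Seshadri, Stable and unitary
vector bundles on a compact Riemann surface, Ann. of Math. \textbf{82}
(1965), 540--567.

\bibitem[Ne]{Ne} P. E. Newstead, Topological properties of some spaces
of stable bundles, Topology \textbf{6} (1967), 241--262.

\bibitem[Qu]{Qu} D. Quillen, The spectrum of an equivariant cohomology
ring: I, Ann. of Math. \textbf{94} (1971), 549--572.

\bibitem[Ra]{Ra} J. R{\aa}de, On the Yang--Mills heat equation in two
and three dimensions, J. Reine Angew. Math. \textbf{431} (1992),
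123--163.

\bibitem[SS]{SS} C. Scaduto and M. Stoffregen, The cohomology of rank
two stable bundle moduli: mod two nilpotency and skew Schur polynomials,
Canad. J. Math. \textbf{71} (2019), 683--715.

\bibitem[Th]{Th} M. Thaddeus, A perfect Morse function on the moduli
space of flat connections, Topology \textbf{39} (2000), 773--787.

\bibitem[TS]{TS} E. Torres Giese and D. Sjerve, Fundamental groups of
commuting elements in Lie groups, Bull. London Math. Soc. \textbf{40}
(2008), 65--76.

\bibitem[Ts]{Ts} S. Tsukuda, On the cohomology of the classifying space
of a certain gauge group, Proc. Roy. Soc. Edinburgh Sect. A \textbf{127}
(1997), 407--409.

\end{thebibliography}

\end{document}
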